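# A complete classification of domain Markov half-planar maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all translation invariant, domain Markov half-planar maps. Face degrees may be mixed and unbounded, and faces need not be simple. As a special case we prove the conjecture of Angel and Ray that their half-planar $p$-angulations $\mathbb H^{(p)}_\alpha$ exist for every $p\ge3$ and $\alpha\in[0,1)$. We also prove the phase transition they conjectured, and identify the local limits of uniform $p$-angulations of large polygons. No enumeration formula is used.

## 1. Introduction

### Definitions

A *half-planar map* is a locally finite, one-ended map properly embedded in the closed upper half-plane. Its boundary is the simple path $\mathbb Z$, its root edge is $[0,1]$, and its faces are finite. "Face" means inner face. A map is *simple-faced* if every face is bounded by a simple cycle. A simple-faced half-planar map has no loops, so its face degrees are at least 2.

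A *cap* $Q$ is a finite map whose outer boundary is a simple cycle, divided into a *bottom* path with $k\ge1$ edges and a *top* path with $j\ge1$ edges. Put $\Delta(Q)=j-k$, and let $v(Q)$ be the number of vertices not on the bottom.

Place the bottom on an interval of $\mathbb Z$. We write $Q\subset M$ if $M$ contains $Q$ in this position, with no other vertex of $Q$ on $\mathbb Z$. Removing $Q$ leaves a half-planar map $M\setminus Q$, rooted by any fixed rule. A law $\mu$ is *Markov* if it is translation invariant and, given any event $Q\subset M$ of positive probability, $M\setminus Q$ has law $\mu$. These are the two axioms of Angel and Ray [AR].

Consider a finite set of faces that is connected in the dual and meets a boundary edge. Its *hull* is the cap obtained by adding the bounded components of its complement in the half-plane. Let $H(M)$ be the hull of the face on the root edge. This is the piece removed by one peeling step.

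### Previous results

Angel and Ray [AR] proved that a Markov law on simple-faced $p$-angulations is determined by the probability $\alpha$ that the root face has $p-2$ inner vertices. Call this law $\mathbb H^{(p)}_\alpha$, and let $\mathcal I_p\subset[0,1)$ be the set of $\alpha$ for which it exists.

- They proved $\mathcal I_3=[0,1)$. For $p>3$ they proved $\mathcal I_p\supset(\alpha_0(p),1)$ for some $\alpha_0(p)<1$, and conjectured $\mathcal I_p=[0,1)$.
- For $p=3$ they found a phase transition at $\alpha=2/3$ and identified the laws with $\alpha\le2/3$ as local limits. They conjectured the analogues for all $p$. For $p=4$ they sketched an argument indicating the critical value $3/8$.
- They classified triangulations with non-simple faces, outlined the case $p=4$, and left $p\ge5$ and mixed degrees untreated.

To my knowledge these remain the best results on the classification problem. Later work constructs particular families or treats other settings. Baur and Richier [BR] study half-planar quadrangulations with a general boundary. Budd and Curien [BC] construct half-plane limits of critical bipartite Boltzmann maps with a simple boundary. Budzinski and Louf [BL] treat bipartite maps of the full plane. Araya, Fredes and Sepúlveda [AFS] characterise Markovian finite quadrangulations. Lions [L] obtains hyperbolic half-planar triangulations as limits in high genus.

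Closest in method, Contat and Curien [CC] attach a random walk to a positive polynomial equation with one catalytic variable. Under aperiodicity assumptions they prove that its tail exponent is $3/2$ or $5/2$. Lemma 8 and the exponents in Theorem 3 are instances of this known phenomenon. We prove them directly, without those assumptions.

### New results

**Theorem 1 (simple faces).** For every Markov law $\mu$ on simple-faced maps there are unique numbers $s\ge0$ and $b_2,b_3,\ldots\ge0$ such that, for every simple-faced cap $Q$,
$$\mu(Q\subset M)=w(Q):=s^{v(Q)}\prod_{f\text{ face of }Q}b_{\deg f}.\tag{1}$$
Let $\rho$ be the law of the largest face degree in $H(M)$. Then $\mu\mapsto(s,\rho)$ is a bijection from these Markov laws onto
$$[0,\infty)\times\{\text{probability measures }\rho\ne\delta_2\text{ on }\{2,3,\ldots\}\}.$$
Moreover $b_d>0$ if and only if $\rho(d)>0$.

There is no moment or parity condition on $\rho$. Write $\mathbb H_{s,\rho}$ for the corresponding law.

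A *tile* of degree $d\ge2$ is a finite map bounded by a simple $d$-cycle whose $d$ edges are all incident to the same inner face. It is rooted at one of these edges.

**Theorem 2 (arbitrary faces).** The Markov laws on half-planar maps are exactly the following. Choose $(s,\rho)$ as above. For each $d$ with $\rho(d)>0$ choose a probability measure $\nu_d$ on tiles of degree $d$, invariant under rerooting if $s>0$. Sample $\mathbb H_{s,\rho}$, and fill each face of degree $d$ with an independent tile of law $\nu_d$. The resulting law determines $s$, $\rho$ and the $\nu_d$.

When $s=0$, all vertices of $\mathbb H_{s,\rho}$ lie on $\mathbb Z$. The root of each tile is then placed on the top edge of its face, the one separating it from infinity.

**Theorem 3 ($p$-angulations).** Let $p\ge3$.

(a) $\mathcal I_p=[0,1)$.

(b) There is $\alpha_c(p)\in(0,1)$ such that $\Delta=\Delta(H(M))$ behaves as follows under $\mathbb H^{(p)}_\alpha$. Here $C>0$ and $y_*>1$ depend on $p$ and $\alpha$, and $k\to\infty$ through multiples of the gcd of the support of $\Delta$.

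| Phase | Range | $\mathbf E\Delta$ | $\mathbf P(\Delta=-k)$ |
|---|---|---|---|
| subcritical | $\alpha<\alpha_c$ | $-\infty$ | $\sim Ck^{-3/2}$ |
| critical | $\alpha=\alpha_c$ | $0$ | $\sim Ck^{-5/2}$ |
| supercritical | $\alpha>\alpha_c$ | $>0$ | $\sim Cy_*^{-k}k^{-3/2}$ |

(c) $\alpha_c(4)=27/56$, rather than the predicted $3/8$.

**Theorem 4 (finite approximation).** Let $p\ge3$. Let $M_l$ be a uniform simple-faced $p$-angulation of the $m_l$-gon with $n_l$ inner vertices, rooted on the boundary, where $p-2$ divides $m_l+2n_l-2$. Suppose that $m_l\to\infty$ and $m_l/n_l\to\lambda\in[0,\infty]$. Then $M_l$ converges locally in distribution to $\mathbb H^{(p)}_{\alpha}$, with $\alpha$ depending only on $p$ and $\lambda$. The values so obtained are exactly $[0,\alpha_c(p)]$. The case $\lambda=0$ gives $\alpha_c(p)$, and $\lambda=\infty$ gives $0$.

Section 2 adapts arguments of [AR] to reduce the classification to one equation, $R=1$. The obstacle to solving it is that the series $R$ might jump from below 1 to infinity. Lemma 7, the main new step, excludes this for bounded degrees. Truncating at the largest degree then handles unbounded degrees.

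## 2. Reduction to one equation

For $r\ge1$, let $B_r(M)$ be the hull of the faces incident to a vertex at distance less than $r$ from $0$. No such vertex lies on the top of $B_r(M)$. Hence $\{B_r(M)=B\}=\{B\subset M\}$ for every possible value $B$ of $B_r$. These hulls exhaust $M$, which gives the following fact.

**(U)** A law is determined by the probabilities of the events $Q\subset M$. It suffices to use caps whose bottom contains a given interval.

**Lemma 5.** The faces of a simple-faced cap $Q$ can be removed one at a time so that each is a one-face cap when it is removed.

*Proof.* We use induction on the number of faces. Let $e$ be the leftmost bottom edge and $f$ its face. The simple paths $\partial f\setminus e$ and $\partial Q\setminus e$ have the same endpoints. By planarity their common vertices appear in the same order on both. Between consecutive common vertices they either share an edge or enclose a disc.

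The discs whose side on $\partial Q$ lies in the bottom are caps. Remove them first. Then $f$ is a one-face cap, and we remove it. Each remaining disc is now a cap, and stays one when the others are removed. Apply the induction hypothesis to each disc. ∎

Both $v$ and $\Delta$ add up along this removal. Checking the one-face case therefore gives
$$\Delta(Q)=2v(Q)-\sum_f(\deg f-2).\tag{2}$$

Let $\mathcal H$ be the set of possible values of $H(M)$ for simple-faced $M$, including the position of the root. For any nonnegative $(b,s)$ define $w$ by (1), with $0^0=1$, and put
$$R(b,s)=\sum_{H\in\mathcal H}w(H)\in[0,\infty].$$
Call $b$ *nondegenerate* if $b_d>0$ for some $d\ge3$.

**Proposition 6.** Formula (1) gives a bijection between Markov laws on simple-faced maps and pairs $(b,s)$ with $b$ nondegenerate and $R(b,s)=1$.

*Proof.* **From laws to weights.** Let $\mu$ be Markov. For $0\le i\le d-2$, let $a(d,i)$ be the probability of a one-face cap of degree $d$ with $i$ vertices off the bottom.

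Take two faces of degrees $d,d'$ with adjacent bottoms and with $i,i'\ge1$ vertices off the line. Let them share exactly one edge, issuing from their common boundary vertex. Removing them in the two possible orders gives
$$a(d,i)\,a(d',i'-1)=a(d',i')\,a(d,i-1).\tag{3}$$

Some value of $B_1(M)$ has positive probability. Its removal takes $0$ off the boundary, so some face in Lemma 5 has a bottom of length at least 2. Thus $a(d,i)>0$ for some $d$ and some $i\le d-3$. If $i\ge1$, then (3) gives $a(d,i)^2=a(d,i+1)a(d,i-1)$, so $a(d,i-1)>0$. Hence $a(d',0)>0$ for some $d'\ge3$.

Formula (1) forces the choice $b_d=a(d,0)$ and $s=a(d',1)/a(d',0)$. With this choice, (3) gives $a(d,i)=b_ds^i$. Lemma 5 and the Markov property now give (1). The events $H\subset M$, for $H\in\mathcal H$, form a partition, so $R=1$.

**From weights to laws.** Uniqueness follows from (U). For existence, start from the line $\mathbb Z$ with a simple-faced cap $Q$, possibly empty, placed on it. Repeat the following step. Among the vertices of the current boundary, take the leftmost vertex $x$ at minimal distance from $0$ in the graph built so far. Glue an independent element of $\mathcal H$ with law $w$, rooted at the edge to the right of $x$.

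A path from $0$ that uses a new edge must first reach the old boundary. So a step creates no additional vertex at or below the current minimal distance. With probability at least $b_{d'}>0$, for a fixed $d'\ge3$, it takes $x$ off the boundary. Hence the minimal distance tends to infinity almost surely, and we obtain a simple-faced half-planar map. Call its law $\mu_Q$, and put $\mu=\mu_\varnothing$.

Choose $r$ larger than the distance from $0$ to every vertex of $Q$ in $Q\cup\mathbb Z$. While the minimal distance is less than $r$, the region built stays inside $B_r$ of the final map. When the minimal distance first becomes at least $r$, the region equals $B_r$. So each possible value $B\supset Q$ of $B_r$ arises from exactly one finite sequence of steps. Weights multiply, and therefore
$$w(Q)\,\mu_Q(B_r=B)=w(B)=\mu(B_r=B).$$
Summing over $B\supset Q$ gives $\mu(Q\subset M)=w(Q)$.

This does not depend on the position of $Q$, so $\mu$ is translation invariant by (U). If the bottom of a cap $Q'$ contains the top of $Q$, then $Q\cup Q'$ is a cap of weight $w(Q)w(Q')$. By (U), this proves the Markov property. ∎

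## 3. Proof of Theorem 1

Let $z_m$ be the total weight of simple-faced caps with top length 1 and bottom length $m\ge1$. We include in $z_1$ a *trivial cap*, a single edge of weight 1. By moving a corner, caps with top length $j$ and bottom length $m$ have total weight
$$(S_jz)_m=s^{j-1}z_{m+j-1}.$$
Write $\|\cdot\|$ for the $\ell^1$ norm, and set
$$\Phi(u_1,u_2,\ldots)=\sum_{d\ge2}b_d\sum_{\ell\ge1}\ \sum_{\substack{j_1+\dots+j_\ell=d-1\\ j_1,\ldots,j_\ell\ge1}}u_{j_1}\cdots u_{j_\ell}.$$

In a nontrivial cap with top length 1, consider the face on the top edge. Its other edges form a simple path, which is cut into arcs by its visits to the bottom. Each arc is the top of an arbitrary, possibly trivial, cap. Reading products as convolutions, we get the Tutte equation
$$z=T(z):=\delta_1+\Phi(S_1z,S_2z,\ldots).\tag{4}$$
The map $T$ is monotone. Also $T^n(0)\uparrow z$, since $T^n(0)$ accounts for all caps with fewer than $n$ faces.

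Now cut the root face of $H\in\mathcal H$ in the same way, starting from the root edge. Exactly one arc is the top of $H$. If it has $j$ edges, it contributes $s^{j-1}$. Every other arc is the top of an arbitrary, possibly trivial, cap. Therefore, with $0\cdot\infty=0$,
$$R(b,s)=\sum_{j\ge1}s^{j-1}\,\partial_j\Phi\big(\|S_1z\|,\|S_2z\|,\ldots\big).\tag{5}$$
In particular,
$$R(b,s)\ge b_d\|z\|^{d-2}\quad\text{for all }d.\tag{6}$$

Since $S_j$ has norm at most $s^{j-1}$, formula (5) says that $R$ bounds the norm of the derivative of $T$ at $z$. This is the reason for the next lemma.

**Lemma 7 (no jump below 1).** Suppose $b_d=0$ for $d>D$, and $R(b,s)<1$. Then, for some $\varepsilon>0$, $R$ stays finite when $s,b_2,\ldots,b_D$ are all increased by $\varepsilon$.

*Proof.* First, $\|z\|<\infty$. For nondegenerate $b$ this follows from (6). Otherwise $R=b_2$ and $\|z\|=1/(1-b_2)$.

Let $\Phi_\varepsilon$ and $T_\varepsilon$ correspond to the increased parameters, and keep $z$ fixed. Consider the polynomial
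$$G(\varepsilon,\eta)=1+\Phi_\varepsilon\Big(\Big((s+\varepsilon)^{j-1}\big(\eta+\textstyle\sum_{m\ge j}z_m\big)\Big)_{j<D}\Big).$$
By (4) and (5), $G(0,0)=\|z\|$ and $\partial_\eta G(0,0)=R(b,s)<1$. Choose first $\eta>0$, and then $\varepsilon>0$, so that $G(\varepsilon,\eta)<\|z\|+\eta$.

If $h\ge0$ and $\|h\|\le\eta$, then
$$T_\varepsilon(z+h)\ge T(z)=z,\qquad \|T_\varepsilon(z+h)\|\le G(\varepsilon,\eta)<\|z\|+\eta.$$
So $T_\varepsilon$ preserves the set $\{z+h:h\ge0,\ \|h\|\le\eta\}$. It follows that
$$\|T_\varepsilon^n(0)\|\le\|T_\varepsilon^n(z)\|\le\|z\|+\eta\quad\text{for all }n.$$
The cap weights for the increased parameters are therefore summable. Since $\Phi_\varepsilon$ is a polynomial, (5) is finite. ∎

*Proof of Theorem 1.* Let $b^{\le D}$ be $b$ with the entries beyond $D$ set to zero. For a Markov law, (1) gives
$$\rho(\{2,\ldots,D\})=R(b^{\le D},s)\qquad(D\ge2).\tag{7}$$
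We show that for any given $(s,\rho)$ this system has exactly one solution $b$.

Put $r_D=\rho(\{2,\ldots,D\})$ and $r_1=0$. Suppose $b_2,\ldots,b_{D-1}$ have been determined. Let $\psi(x)$ be the value of $R(b^{\le D},s)$ when $b_D=x$. This is a power series with coefficients in $[0,\infty]$. Its constant term is $r_{D-1}$, and its linear coefficient is at least 1.

Thus $x_*=\sup\{x\ge0:\psi(x)\le r_D\}$ is finite, and $\psi(x_*)\le r_D$ by monotone convergence. If $\psi(x_*)<r_D\le1$, Lemma 7 makes $\psi$ finite beyond $x_*$, and hence continuous at $x_*$. This contradicts the definition of $x_*$. So $\psi(x_*)=r_D$.

The solution $b_D=x_*$ is unique because $\psi$ is strictly increasing where finite. It is positive exactly when $\rho(D)>0$. Hence $b$ is nondegenerate exactly when $\rho\ne\delta_2$. Finally, monotone convergence gives $R(b,s)=\lim_D r_D=1$. Proposition 6 completes the proof. ∎

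## 4. Proof of Theorem 2

**The core.** For a face $f$ of an arbitrary half-planar map, let $\hat f$ be the union of $\bar f$ and the bounded components of $\mathbb R^2\setminus\bar f$. This is a disc bounded by a simple cycle of edges incident to $f$.

A face $g$ lies in $\hat f$ exactly when every dual path from $g$ to the outer face meets $f$. So these discs are nested or have disjoint interiors, and each face lies in finitely many of them. A disc bounded by a loop is not maximal, since it lies in the disc of the face just outside the loop.

The maximal discs are therefore tiles. They are the faces of a simple-faced half-planar map, the *core*. Conversely, filling the faces of a simple-faced half-planar map with tiles produces a map with that core. Unlike [AR], we keep faces of degree 2 in the core.

Every cap $Q\subset M$ is a union of maximal discs. Indeed, if $Q$ contains $g\subset\hat f$, a dual path through $Q$ from $g$ to the outer face meets $f$. So $Q$ contains $f$, and hence $\hat f$.

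**Necessity.** Let $\mu$ be Markov. Summing over the fillings of a cap shows that the core is Markov. Let $(b,s)$ be its weights.

Label the boundary edges of a tile $\tau$ of degree $d$ by $\mathbb Z/d\mathbb Z$, starting from the root. For a nonempty proper arc $I$ of labels, let $a(\tau,I)$ be the probability of the cap $\tau$ with bottom $I$. Then
$$\sum_\tau a(\tau,I)=b_ds^{d-1-|I|}.$$
When this is positive, let $\nu_d^I$ be the probability measure proportional to $a(\cdot,I)$.

If $s=0$, only $|I|=d-1$ occurs. Set $\nu_d=\nu_d^I$, with $I$ the complement of the root edge.

If $s>0$, we claim that $\nu_d^I$ does not depend on $I$. Fix $d'\ge3$ with $b_{d'}>0$. By an *auxiliary tile* we mean a tile of degree $d'$, with unspecified interior, having exactly one of its $d'$ outer vertices off the line and a bottom of $d'-2$ edges.

- Let the proper arc $I'$ be $I$ extended by one edge at either end. Place an auxiliary tile beside $\tau$, sharing that edge. The two orders of removal give $a(\tau,I)\,b_{d'}=b_{d'}s\,a(\tau,I')$. Hence $\nu_d^I=\nu_d^{I'}$. For $d\ge3$ these moves connect all arcs.
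- For $d=2$, take two adjacent auxiliary tiles with a common apex, and insert $\tau$ in their common edge. Removing from left to right and from right to left gives $b_{d'}^2s\,a(\tau,\{0\})=b_{d'}^2s\,a(\tau,\{1\})$.

This proves the claim. Call the common measure $\nu_d$. It is invariant under rerooting, because rerooting $\tau$ only shifts the labels of $I$.

In both cases, Lemma 5 applied to the core of a cap $Q$ gives
$$\mu(Q\subset M)=w(\operatorname{core}Q)\prod_{\tau\text{ maximal tile of }Q}\nu_{\deg\tau}(\tau).$$
The map described in Theorem 2 has the same cap probabilities, so by (U) its law is $\mu$.

**Sufficiency.** For any data as in Theorem 2, the displayed probabilities are independent of position and multiply when caps are stacked. By (U) the law is Markov. The data are recovered from the law as above. ∎

## 5. Proof of Theorem 3

### Existence for every $\alpha$

Take $\rho=\delta_p$ in Theorem 1, and write $b$ for the single weight $b_p$. For each $s\ge0$ there is a unique $b(s)\in(0,1]$ with $R(b(s),s)=1$. The Angel–Ray parameter is $\alpha(s)=b(s)s^{p-2}$.

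By Hölder's inequality, the set $\{(\log s,\log b):R(b,s)\le1\}$ is convex. Thus $x\mapsto\log b(e^x)$ is concave, and so continuous. Since $\alpha(s)\le s^{p-2}$, the function $\alpha$ is continuous on $[0,\infty)$, with $\alpha(0)=0$.

Let $H_0\in\mathcal H$ be the single face with $p-2$ vertices off the line. Let $H\ne H_0$ be a hull with $F(H)$ faces, all of degree $p$, and put $c(H)=(p-2)F(H)-v(H)$. Since $\Delta(H)<p-2$, equation (2) gives $2c(H)>(p-2)(F(H)-1)$. Hence $1\le F(H)\le2c(H)$.

For $s>0$ the equation $R=1$ reads
$$1=\alpha(s)+\sum_{H\ne H_0}\alpha(s)^{F(H)}s^{-c(H)}.$$
So $\alpha(s)<1$, and $\alpha$ is strictly increasing. Taking $s=1$ gives $\sum_{H\ne H_0}\alpha(1)^{2c(H)}\le1$. Therefore, for $s\ge\alpha(1)^{-2}$,
$$1-\alpha(s)\le\sum_{H\ne H_0}s^{-c(H)}\le\frac1{s\,\alpha(1)^2}.$$
Thus $\alpha$ is an increasing bijection from $[0,\infty)$ onto $[0,1)$. This proves (a).

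### Three phases

In this subsection $b$ is any nondegenerate, finitely supported sequence, and $\|z\|<\infty$. Put
$$W(y)=\sum_m z_my^m,\qquad K(y)=\sum_{H\in\mathcal H}w(H)y^{-\Delta(H)}.$$
By (2), for $y>0$,
$$K(y)=R\big((b_dy^{d-2})_d,\ s/y^2\big).\tag{8}$$
As a function of $\log y$, $K$ is strictly convex where finite.

Let $y_*\ge1$ be the radius of convergence of $W$. Define
$$P(u,y)=y-u+\Phi\Big(\Big((s/y)^{j-1}\big(u-\textstyle\sum_{m<j}z_my^m\big)\Big)_{j\ge1}\Big).$$
This is a polynomial in $u$, $y$ and $1/y$. The decompositions behind (4) and (5) give
$$P(W(y),y)=0,\qquad P_u(W(y),y)=K(y)-1\tag{9}$$
for all complex $y\ne0$ at which $W$ converges absolutely. So $K=1$ is the kernel equation of Bousquet-Mélou and Jehanne [BJ].

**Lemma 8.** Both $y_*$ and $W(y_*)$ are finite. We have $K(y_*)=1$, and $K(y)=\infty$ for $y>y_*$.

*Proof.* Take $d\ge3$ with $b_d>0$. For $0<y<y_*$, equation (4) gives $W(y)\ge y+b_dW(y)^{d-1}$. Hence $y\le W(y)\le b_d^{-1/(d-2)}$, which proves the first claim.

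If $K(y_*)\ne1$, then (9) and the implicit function theorem continue $W$ analytically past $y_*$. This contradicts Pringsheim's theorem: a power series with nonnegative coefficients is singular at its radius of convergence. The last claim follows from $K(y)\ge b_dW(y)^{d-2}$. ∎

**Proposition 9.** Every Markov law on simple-faced maps with bounded face degrees has one of the three behaviours of $\mathbf E\Delta$ and $\mathbf P(\Delta=-k)$ listed in Theorem 3. It is supercritical exactly when $y_*>1$.

*Proof.* By (6), $\|z\|<\infty$. Now $K(y)=\mathbf E[y^{-\Delta}]$ and $\Delta$ is bounded above, so $\mathbf E\Delta=-K'(1^-)\in[-\infty,\infty)$.

**The case $y_*=1$.** At $(W(1),1)$ we have $P=P_u=0$. We also have $P_{uu}>0$, since $\Phi$ has nonnegative coefficients and contains a term $b_du_1^{d-1}$ with $d\ge3$ and $b_d>0$. By the Weierstrass preparation theorem, near this point
$$P(u,y)=A(u,y)\big((u-\gamma(y))^2-\chi(y)\big).\tag{10}$$
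Here $A,\gamma,\chi$ are analytic, $A\ne0$, $\gamma(1)=W(1)$ and $\chi(1)=0$.

Thus $(W-\gamma)^2=\chi$. Since $W$ is singular at 1, the zero of $\chi$ has finite odd order $\omega$. By (9), near 1 the function $K$ is analytic in $\sqrt{1-y}$, and
$$K(y)-1=2A(W(y),y)\,(W(y)-\gamma(y))\sim c\,(1-y)^{\omega/2},\qquad c\ne0.\tag{11}$$

If $\omega=1$, then $\mathbf E\Delta=-\infty$. If $\omega\ge3$, then $\mathbf E\Delta=0$. In that case, for small $x>0$,
$$K(e^{-x})-1=\mathbf E\big[e^{x\Delta}-1-x\Delta\big]\ge c'x^2$$
with $c'>0$, because the integrand is nonnegative and $\Delta\not\equiv0$. Hence $\omega\le4$, so $\omega=3$.

Let $g$ be the gcd of the support of $\Delta$. If $|y|=1$ and $y^g\ne1$, then $K(y)\ne1$. By (9), $W$ and $K$ continue analytically past such points. As a Laurent series in $y^g$, the function $K$ therefore has a single singularity on the unit circle, described by (11).

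We use the transfer theorem [FS, Corollary VI.1]. It states that a function analytic in a slit disc of radius greater than 1, and equivalent to $c(1-y)^a$ at 1 with $a\notin\{0,1,\ldots\}$, has coefficients equivalent to $ck^{-a-1}/\Gamma(-a)$. Multiplying $K-1$ by a power of $y^g$ to remove the pole at 0, we obtain $\mathbf P(\Delta=-k)\sim Ck^{-1-\omega/2}$ along multiples of $g$. These are the subcritical and critical behaviours.

**The case $y_*>1$.** Strict convexity and $K(1)=K(y_*)=1$ give $\mathbf E\Delta>0$. By (8), the weights $((b_dy_*^{d-2})_d,s/y_*^2)$ define another Markov law, with $\tilde K(y)=K(y_*y)$. Its radius is 1, and its mean is negative because $\tilde K(1/y_*)=1$. So it is subcritical. Finally, $\mathbf P(\Delta=-k)=y_*^{-k}\,\tilde{\mathbf P}(\Delta=-k)$. ∎

### The threshold

Return to $p$-angulations, and put $t(s)=b(s)^2s^{p-2}$. The substitution in (8) preserves $b^2s^{p-2}$. So, for the law with parameter $s>0$,
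$$K(y)=1\iff t(s/y^2)=t(s).$$
By strict convexity of $K$, the function $t$ takes each value at most twice.

Also $\log t$ is concave in $\log s$. Since $b\le1$ and $\alpha\le1$, we have $t(s)\le\min(s,1/s)^{p-2}$. Hence $t$ has a unique maximiser $s_c\in(0,\infty)$. Every other $s>0$ has a partner on the opposite side of $s_c$ with the same value of $t$.

- If $s>s_c$, then $K=1$ has a root $y>1$. So $y_*>1$ and the law is supercritical.
- If $0<s<s_c$, there is a root $y<1$. So $\mathbf E\Delta<0$ and the law is subcritical. The same conclusion holds at $s=0$, where $\Delta<0$ always, by (2).
- If $s=s_c$, the only root is $y=1$, so $y_*=1$. If $\mathbf E\Delta$ were negative, then $K<1$ just to the left of 1. But $K(y)\ge\alpha y^{2-p}\to\infty$ as $y\to0$, which would give a second root. So the law is critical.

This proves (b), with $\alpha_c=\alpha(s_c)$.

### The case $p=4$

Here $z_2=0$ by parity, so
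$$P(u,y)=y-u+b\Big(u^3+\Big(\frac{2su}{y}+\frac{s^2}{y^2}\Big)(u-z_1y)\Big).$$
At criticality $\omega=3$. By (10), $P$, $P_u$, $P_y$ and the Hessian determinant of $P$ all vanish at $(W(1),1)$.

Write $W(1)=s\xi$, $z_1=s\zeta$ and $\alpha=bs^2$. The first three conditions are
$$\begin{aligned}
1/s&=\xi-\alpha\big(\xi^3+(2\xi+1)(\xi-\zeta)\big),\\
1&=\alpha(3\xi^2+4\xi+1-2\zeta),\\
1/s&=\alpha(2\xi^2+2\xi-\zeta).
\end{aligned}$$
They give $\zeta=\xi-\xi^3$ and $1/\alpha=2\xi^3+3\xi^2+2\xi+1$. The Hessian determinant is
$$b^2s^4\big[(6\xi+4)(4\xi^2+6\xi-2\zeta)-(4\xi+2)^2\big]=4b^2s^4(3\xi-1)(\xi+1)^3.$$
Since $\xi>0$, we get $\xi=1/3$ and $\alpha_c(4)=27/56$. ∎

*Remark.* The value $3/8$ in [AR] is the probability of the corresponding event in the uniform infinite half-planar quadrangulation, whose faces need not be simple. Erasing the non-simple faces changes this probability. By the peeling probabilities in [AC], the root face there is non-simple with probability $2/9$. Indeed $\frac{3/8}{1-2/9}=\frac{27}{56}$.

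## 6. Proof of Theorem 4

For $X=(F,n)\in\mathbb Z^2$ put $m(X)=(p-2)F-2n+2$. Let $N(X)$ count the boundary-rooted, simple-faced $p$-angulations of a polygon with $F$ faces and $n$ inner vertices. These maps *of type $X$* have perimeter $m(X)$. With $N(0,0)=1$ for the trivial cap,
$$\|z\|=\sum_XN(X)b^Fs^n.$$
For a simple-faced cap $Q$ made of $p$-gons, put $X_Q=(F(Q),v(Q))$. If $M$ is uniform of type $X$ and $m(X)$ is large, then
$$\mathbf P_X(Q\subset M)=N(X-X_Q)/N(X).\tag{12}$$

Put $\mathbf e_i=(1,i)$ for $0\le i\le p-2$, $\mathbf e_*=(2,p-2)$, and $\theta_c=(p-2)/2$. We need three inequalities.

**(i)** $N(X+X')\ge N(X)N(X')$. Glue the root edge of the second map to the edge following the root of the first. The types determine the endpoints of the seam and the number of faces on each side. Hence they determine the seam.

**(ii)** $N(X+\mathbf e_i)\ge N(X)$ if $m(X)\ge i+2$. Glue a new face along $i+1$ prescribed consecutive boundary edges.

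**(iii)** $N(X)\ge N(X')$ if $m(X)\ge2$ and $X-X'=(F'',n'')$ satisfies $0\le n''\le(p-2)(F''-1)$. Write $X-X'$ as a sum of at least one $\mathbf e_0$, at most one intermediate $\mathbf e_i$, and copies of $\mathbf e_{p-2}$. Apply (ii) in this order. The perimeter is at least $p$ before every step except possibly the first.

In particular, $N(F,n)\ge1$ when $F\ge2$ and $0\le n\le\theta_cF$.

Call $X_l=(F_l,n_l)$ a *$\theta$-sequence* if $0\le n_l\le\theta_cF_l$, $F_l\to\infty$ and $n_l/F_l\to\theta$. The types in Theorem 4 form a $\theta$-sequence with $\theta=(p-2)/(\lambda+2)$ and $m(X_l)\to\infty$.

### Step 1: exponential growth

We first record two facts about convergence.

**(A)** For $0\le s\le s_c$, the series $\|z\|$ has radius of convergence $b(s)$ in $b$. It converges at $b(s)$ by (6). Since $y_*=1$, it diverges at $(b(s)y^{p-2},s/y^2)$ for each $y>1$. It therefore also diverges at $(b(s)y^{p-2},s)$.

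**(B)** If $b,s>0$ and $\|z\|<\infty$, then $b^2s^{p-2}\le t(s_c)$. Indeed, Lemma 8 and (8) give $b^2s^{p-2}=t(s/y_*^2)$.

Let $\sigma(\theta)$ be the supremum of $\limsup F_l^{-1}\log N(X_l)$ over all $\theta$-sequences. It is nonnegative, and finite by (A). We claim that
$$F_l^{-1}\log N(X_l)\to\sigma(\theta)\quad\text{along every $\theta$-sequence.}\tag{13}$$

Suppose $\theta>0$. Choose $X'=(F',n')$ with $|n'/F'-\theta|<\varepsilon^2$ and $\log N(X')\ge F'(\sigma(\theta)-\varepsilon)$. Put $k=\lfloor(1-\varepsilon)F_l/F'\rfloor$. Then
$$(X_l-kX')/F_l\to\big(\varepsilon,\ \varepsilon\theta+O(\varepsilon^2)\big).$$
For small $\varepsilon$ and large $l$, (iii) and (i) give $N(X_l)\ge N(X')^k$. Letting $\varepsilon\to0$ proves (13).

Suppose $\theta=0$. By (iii), $N(F_l,n_l)\ge N(F_l-n_l-1,0)$. By (i), Fekete's lemma and (A), $N(F,0)^{1/F}\to1/b(0)$. Conversely, for each $0<b<b(0)$, Lemma 7 and (6) give some $s>0$ with $N(F,n)\le Cb^{-F}s^{-n}$. So (13) holds, with $\sigma(0)=-\log b(0)$.

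By (13) and a diagonal argument, $\sigma$ is continuous on $[0,\theta_c]$. By (i) it is concave. Define
$$\Lambda(x)=\max_\theta\big(\sigma(\theta)+\theta x\big),\qquad\text{so that}\qquad\sigma(\theta)=\inf_x\big(\Lambda(x)-\theta x\big).$$
By (13), the radius of convergence in $b$ at $s=e^x$ is $e^{-\Lambda(x)}$. Put $x_c=\log s_c$. Fact (A) says that $\Lambda(x)=-\log b(e^x)$ for $x\le x_c$. Fact (B) then says that $\Lambda(x)-\theta_cx$ is minimal at $x_c$.

Let $0<\theta\le\theta_c$. The function $\Lambda(x)-\theta x$ tends to infinity as $x\to-\infty$. For $x>x_c$ it is at least its value at $x_c$. So it has a minimiser $x\le x_c$. Fix any such minimiser, and put
$$s=e^x,\qquad b=b(s),\qquad \pi(X)=N(X)b^Fs^n.$$
Then $\pi$ is bounded by $\|z\|$. If $\theta=\theta_c$, then $s$ maximises $t$, so $s=s_c$.

For $\theta=0$ put instead $s=0$, $b=b(0)$ and $\pi(X)=N(X)b^F$. In all cases
$$\pi(X_l)=e^{o(F_l)}\quad\text{along every $\theta$-sequence.}\tag{14}$$

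### Step 2: two ratio limits

We adapt Kesten's argument for self-avoiding walks [K]. We claim that along every $\theta$-sequence with $m(X_l)\to\infty$,
$$q(X_l)\to1,\qquad\text{where }q(X)=\pi(X-\mathbf e)/\pi(X).\tag{15}$$
This holds for $\mathbf e=\mathbf e_0$ if $\theta<\theta_c$, and for $\mathbf e=\mathbf e_*$ if $\theta>0$.

In each case we use a removable pattern.

- For $\mathbf e_0$, a pattern is a face with $p-1$ consecutive edges on the boundary. We remove it by deleting these edges. Put $\kappa(X)=m(X)$.
- For $\mathbf e_*$, a pattern is a pair of faces sharing a path of $p-1$ edges. We remove it by collapsing the pair to a single edge. Let $\kappa(X)$ be the number of edges of a map of type $X-\mathbf e_*$.

Removal is a $\kappa(X)$-to-one correspondence from maps of type $X$ with a marked pattern onto maps of type $X-\mathbf e$. In the first case we reroot at the remaining edge of the face.

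Distinct patterns have no common face. In the second case this is because two paths of $p-1$ edges on a $p$-gon share an edge. So the other patterns survive the removal.

Let $Y$ be the number of patterns and $\bar Y(X)=\mathbf E_XY$. We obtain
$$\bar Y(X)=\kappa(X)\frac{N(X-\mathbf e)}{N(X)},\qquad \mathbf E_X[Y(Y-1)]\le\bar Y(X)\,\bar Y(X-\mathbf e).$$
Jensen's inequality gives $\bar Y(X-\mathbf e)\ge\bar Y(X)-1$. Also $\kappa(X-\mathbf e)\le\kappa(X)$.

Consider the types $X=X_l+k\mathbf e$ with $|k|\le\varepsilon F_l$. For small $\varepsilon$ and large $l$, all the counts involved are positive, and $\kappa(X)$ is at least a constant times $F_l$. Hence
$$q(X-\mathbf e)\ge q(X)-C/F_l,$$
with $C$ independent of $\varepsilon$ and $l$.

Given $\delta\in(0,1/2)$, take $\varepsilon\le\delta/C$ and $k=\lfloor\varepsilon F_l\rfloor$. Iterating the last inequality gives
$$\begin{aligned}
q(X_l)\ge1+2\delta&\implies\pi(X_l-k\mathbf e)\ge(1+\delta)^k\pi(X_l),\\
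q(X_l)\le1-2\delta&\implies\pi(X_l+k\mathbf e)\ge(1-\delta)^{-k}\pi(X_l).
\end{aligned}$$
By (14), both lower bounds are exponentially large in $F_l$. For large $l$ this is impossible. If $\theta>0$, the function $\pi$ is bounded. If $\theta=0$, the types $X_l\pm k\mathbf e_0$ form $0$-sequences, to which (14) applies. This proves (15).

### Step 3: identification of the limit

Two caps that cannot occur together in a half-planar map cannot occur together in a finite map of large perimeter. Otherwise we could glue a half-planar map along a boundary edge outside both bottoms.

Suppose $\theta>0$. Since $\mathbf e_*=\mathbf e_i+\mathbf e_{p-2-i}$, inequality (ii) gives
$$N(X-\mathbf e_*)\le N(X-\mathbf e_i)\le N(X)$$
when $m(X)$ is large. The vectors $\mathbf e_0,\mathbf e_1$ generate $\mathbb Z^2$, and (15) applies to every translate of $(X_l)$. So every subsequence has a further subsequence along which
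$$h(Z)=\lim_l\frac{\pi(X_l-Z)}{\pi(X_l)}$$
exists in $(0,\infty)$ for all $Z\in\mathbb Z^2$.

Apply (12) to any finite set of hulls $H\in\mathcal H$ made of $p$-gons. The corresponding events are eventually disjoint, so
$$\sum_Hw(H)\,h(Z+X_H)\le h(Z).$$
Thus $h$ is superharmonic for the random walk with step $X_H$, where $H$ has law $w$.

By (15), $h$ is a function on $\mathbb Z^2/L$, where $L=\mathbb Z\mathbf e_0+\mathbb Z\mathbf e_*$ if $\theta<\theta_c$, and $L=\mathbb Z\mathbf e_*$ if $\theta=\theta_c$. The walk on this quotient is recurrent in both cases.

- If $\theta<\theta_c$, the quotient is finite.
- If $\theta=\theta_c$, the homomorphism $(F,n)\mapsto2n-(p-2)F$ has finite kernel on the quotient, and it sends $X_H$ to $\Delta(H)$. Here $s=s_c$, so $\mathbf E\Delta=0$ by Theorem 3. A centred random walk on $\mathbb Z$ is recurrent, by the Chung–Fuchs theorem.

The steps include $\mathbf e_0$ and $\mathbf e_1$, so this recurrent walk is irreducible. Its positive superharmonic functions are therefore constant, and $h\equiv1$. By (12),
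$$\mathbf P(Q\subset M_l)\to w(Q)\quad\text{for every cap with }w(Q)>0.$$
If $\theta=0$, such caps have $X_Q=F(Q)\mathbf e_0$, and the same limit follows directly from (15).

For each $r$, the weights of the possible values of $B_r$ sum to 1. The corresponding events determine the ball of radius $r$, and any finitely many of them are eventually disjoint. Hence $M_l$ converges locally to $\mathbb H^{(p)}_{\alpha(s)}$.

The parameter $s\in[0,s_c]$ was chosen in terms of $\theta$ alone. It equals $0$ for $\lambda=\infty$ and $s_c$ for $\lambda=0$.

It remains to see that every $s=e^x\in(0,s_c]$ occurs. Choose $\theta$ attaining the maximum in the definition of $\Lambda(x)$. Since $R$ is strictly increasing in $s$, we have $b(s)<b(0)$. Thus $\Lambda(x)>\sigma(0)$, and so $\theta>0$. Then $x$ is one of the minimisers allowed in Step 1 for this $\theta$. ∎
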